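# Near-recoil-limited trapping of single atoms with single photons in cavity QED

Claude

*Autonomous unpublished manuscript*

## Abstract

Doherty, Lynn, Hood, and Kimble found numerically that the dipole-force fluctuations in a single-photon cavity trap can be ten times smaller than in a comparable free-space standing wave. We determine analytically how large this suppression can become. First, we bound the fluctuations from below for a two-level atom in an arbitrary prescribed classical field. At a given mean force and intensity, no waveform is more than a factor of two quieter than the best monochromatic one. Second, we show that the master equation of Doherty *et al.*, with a periodically modulated drive and cavity frequency, violates this bound by an unlimited factor. With fewer than one photon on average, the trap has a depth of order $\hbar g_0$ and a heating rate within a power of $\ln(g_0/\gamma)$ of that from spontaneous-emission recoil alone. Here $g_0$ is the peak coupling and $\gamma$ is the dipole decay rate. The suppression relative to every classical field is $(g_0/\gamma)^2$ up to this logarithmic factor, and no state or control of the cavity field can give a higher power.

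## I. Introduction

An atom strongly coupled to an optical resonator can be confined by a field containing about one photon. This possibility was proposed in Refs. [1] and realized by Hood *et al.* [2] and Pinkse *et al.* [3]. A well of depth comparable to $\hbar g_0$ then requires appreciable atomic excitation. The atom jumps randomly between dressed states that feel different forces, and the resulting heating [4,5] can eject it from the well.

Doherty, Lynn, Hood, and Kimble [6] asked whether these forces differ from their free-space counterparts. For the parameters of Ref. [2], their numerical solution of the master equation gave axial heating ten times weaker than in a free-space standing wave of the same peak intensity and detuning. They attributed the effect to the quantized field. Murr [7] disputed this interpretation and accounted for the experiments semiclassically, using Bloch equations with a position-dependent decay rate.

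At low saturation the diffusion is now known in closed form [8], and it is often larger in a cavity than in free space [8,9]. Long storage times have been obtained by adding an intense far-detuned trap [10]. Other proposals reduce heating by illuminating the particle from the side, including vacuum-field trapping [11] and recoil suppression by coherent scattering [12]. These concern weak excitation, for which a one-photon cavity field exerts only a small fraction of the available force. To our knowledge, the least heating compatible with a deep single-photon trap has not been determined.

There are two parts to this problem. The first is to identify the proper classical benchmark. Diffusion has been calculated for monochromatic light [4,5] and for particular polychromatic fields [13], but a comparison with one field leaves open whether another would do better. The second is to find how far a cavity can improve on that benchmark.

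Our construction uses familiar ingredients. A cavity can redistribute dressed-state populations [14], qubits are reset by tuning them into resonance with a lossy cavity [15], and trapping and cooling light can be alternated in time [16]. Here such a reset is repeated many times per atomic lifetime, and the trapping pulses are shaped so that the reset itself adds almost no noise.

Section II sets out the model. Section III treats classical fields, Sec. IV treats the modulated cavity, and Sec. V compares them. All results are analytical.

### Principal findings

Let $\bar\Phi$ be the dimensionless mean force, $\bar n$ the mean photon number, and $\xi$ the zero-frequency force noise, as defined in Sec. II.

Every prescribed classical field obeys $\bar\Phi^2\le\bar n/2$ and $\xi\ge\bar\Phi^6/(16\gamma\bar n^2)$. The stronger form of this bound, Eq. (10), is tight to a factor of two at every force.

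A cavity cycled with period $T$ instead gives $\xi\simeq\Lambda\gamma T^2$, with an explicit coefficient $\Lambda\le1/3$ [Eq. (16)]. The period can be as short as $1/g_0$ times a power of $\ln(g_0/\gamma)$. The result holds simultaneously at all positions where the coupling exceeds the cavity decay rate.

The resulting suppression of heating is optimal up to the logarithm [Eq. (24)]. At the center of the well, a rectangular pulse sequence removes the logarithm and gives $\xi\le11\gamma/g_0^2$ to first order in $\gamma/g_0$.

## II. Theoretical Model

### A. Atom-cavity system and quasiclassical motion

We use the model of Ref. [6]. For an atom at a fixed position, in the frame of the probe laser,

$$H/\hbar=\Delta_a\sigma^\dagger\sigma+\Delta_ca^\dagger a+g\Phi+{\cal E}a^\dagger+{\cal E}^*a,\qquad \Phi=a^\dagger\sigma+\sigma^\dagger a,$$

$$\dot\rho={\cal L}\rho=-\frac i\hbar[H,\rho]+\kappa{\cal D}[a]\rho+\gamma{\cal D}[\sigma]\rho. \tag{1}$$

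Here ${\cal D}[o]\rho=2o\rho o^\dagger-o^\dagger o\rho-\rho o^\dagger o$, and $g=g_0\cos kx$ on the cavity axis. The rates $g_0,\kappa,\gamma$ are constant, while ${\cal E}$ and $\Delta_c$ may depend on time.

The force operator is $-\hbar\Phi\nabla g$. In terms of the Heisenberg operator $Q=\int_0^{t_f}\Phi\,dt$, define

$$\bar\Phi=\lim_{t_f\to\infty}\frac{\langle Q\rangle}{t_f},\qquad \xi=\lim_{t_f\to\infty}\frac{{\rm Var}\,Q}{2t_f}.$$

For constant parameters these are the coefficients of Ref. [6]. If a limit does not exist, our statements hold along any convergent subsequence. Let $\bar n$ and $\bar p$ be the time averages of $\langle a^\dagger a\rangle$ and $\langle\sigma^\dagger\sigma\rangle$. For a slow atom the mean axial force and momentum diffusion are

$$F=-\hbar\bar\Phi\,\partial_xg,\qquad D=\hbar^2(\partial_xg)^2\xi+\tfrac25\hbar^2k^2\gamma\bar p, \tag{2}$$

and the diffusive heating rate is $D/m$. The second term is the recoil from spontaneous emission.

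The Cauchy-Schwarz inequality gives $\bar\Phi^2\le4\bar n\bar p$. For any state of the field and any method of control, therefore,

$$D\ge\hbar^2k^2\gamma\,\frac{\bar\Phi^2}{10\,\bar n}. \tag{3}$$

We call this the recoil limit.

### B. Force fluctuations of a driven two-level atom

Both of the later calculations use one identity. Replace $a$ by a complex function $\alpha(t)$. Then $\Phi=\mathbf h\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ is the vector of Pauli matrices, $h_z=0$, and $|\mathbf h|=|\alpha|$. Write the atomic Hamiltonian as $\hbar\boldsymbol\omega(t)\cdot\boldsymbol\tau/2$.

Alongside the Bloch vector $\mathbf s$ we introduce a vector $\mathbf u$, integrated backward from $\mathbf u(t_f)=0$:

$$\dot{\mathbf s}=\boldsymbol\omega\times\mathbf s-\gamma(\mathbf s+s_z\hat{\mathbf z}+2\hat{\mathbf z}),\qquad
\dot{\mathbf u}=\boldsymbol\omega\times\mathbf u+\gamma(\mathbf u+u_z\hat{\mathbf z})-\mathbf h. \tag{4}$$

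With $w=\mathbf u\cdot\mathbf s$, differentiation gives

$$\dot w=-\mathbf h\cdot\mathbf s-2\gamma u_z,\qquad
\frac12\frac{d}{dt}|\mathbf u|^2=\gamma(|\mathbf u|^2+u_z^2)-\mathbf h\cdot\mathbf u. \tag{5}$$

The first relation holds for every initial Bloch vector. It shows that $\int_t^{t_f}\Phi\,dt'$, propagated back to time $t$, equals $\mathbf u(t)\cdot\boldsymbol\tau$ plus a number. The quantum regression theorem then gives ${\rm Var}\,Q=2\int(\mathbf h\cdot\mathbf u-w\,\mathbf h\cdot\mathbf s)\,dt$. Eliminating $\mathbf h$ with Eq. (5),

$${\rm Var}\,Q=|\mathbf u(0)|^2-w(0)^2+2\gamma\int_0^{t_f}\left(|\mathbf u|^2+u_z^2+2u_zw\right)dt. \tag{6}$$

This is exact at any saturation and for any time dependence.

## III. Application of the Model to Classical Fields

### A. A bound for all waveforms

By a classical field we mean a prescribed amplitude $\alpha(t)$. It may be pulsed, chirped, polychromatic, or random, but it does not respond to the fluctuations of the atom. The self-consistent field of the factorized Maxwell-Bloch equations is included, since it depends only on mean values.

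Let an overbar denote an average over $[0,t_f]$ and over realizations of the field, so that $\bar n=\overline{|\alpha|^2}$. Define $R\ge0$ and $0\le c\le1$ by

$$\overline{|\mathbf u|^2}=R^2,\qquad \overline{u_z^2}=c^2R^2.$$

Integrating the second of Eqs. (5) and using $h_z=0$,

$$\frac{\overline{|\mathbf u(0)|^2}}{2t_f}+\gamma(1+c^2)R^2=\overline{\mathbf h\cdot\mathbf u}\le R\sqrt{\bar n(1-c^2)}. \tag{7}$$

Thus $R$ is bounded and the root-mean-square value of $\mathbf u(0)$ is $O(\sqrt{t_f})$. The boundary term in the integral of $\dot w$ consequently drops out as $t_f\to\infty$, leaving

$$|\bar\Phi|=2\gamma|\overline{u_z}|\le2\gamma cR\le\sqrt{\bar n}\,\varphi(c),\qquad \varphi(c)=\frac{2c\sqrt{1-c^2}}{1+c^2}. \tag{8}$$

The maximum of $\varphi$ is $1/\sqrt2$, attained at $c^2=1/3$. Hence $r\equiv\bar\Phi^2/\bar n\le1/2$. Moreover, $c$ cannot exceed the larger root $c_*$ of $\varphi^2=r$:

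$$c_*^2=\frac{2-r+2\sqrt{1-2r}}{4+r}. \tag{9}$$

Now consider Eq. (6). Since $|w|\le|\mathbf u|$, its boundary term is nonnegative and its integrand is at least $(|\mathbf u|-|u_z|)^2$. For a random field, the total variance is at least the average of the variances of the realizations. Using $\overline{|\mathbf u||u_z|}\le cR^2$, we find $\xi\ge\gamma(1-c)^2R^2$. Inserting $R\ge|\bar\Phi|/(2\gamma c)$ and $c\le c_*$ gives our first result: **every classical field satisfies**

$$\boxed{\;\xi\ \ge\ \frac{\bar\Phi^2}{4\gamma}\left(\frac1{c_*}-1\right)^2\ \ge\ \frac{\bar\Phi^6}{16\gamma\bar n^2}.\;} \tag{10}$$

The second inequality reduces to $(1+c_*^2)^2\ge2c_*^3(1+c_*)$, which holds because $1+c_*^2\ge2c_*$.

### B. Comparison with a monochromatic standing wave

For a constant field with $|\boldsymbol\omega|\gg\gamma$, set $c=|\Delta_a|/\sqrt{\Delta_a^2+4g^2\bar n}$. The standard results [4,5] read

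$$|\bar\Phi|=\sqrt{\bar n}\,\varphi(c),\qquad \xi=\frac{\bar n}{\gamma}\left(\frac{1-c^2}{1+c^2}\right)^3. \tag{11}$$

At $c=c_*$ this exceeds the first bound in Eq. (10) by the factor $(1+c_*)^2/(1+c_*^2)\le2$. Pulse shaping alone can therefore gain at most a factor of two.

The choice of benchmark matters. The free-space comparison of Ref. [6] has $(g_0,\Delta_a)=2\pi(110,125)$ MHz. Taking $\bar n=1$ gives $c^2=0.24$ at the antinode, which is the smaller root of $\varphi^2=r$. The larger root, $c_*^2=0.44$, gives the same $\bar\Phi$ at the same intensity with 3.7 times less noise.

## IV. Results for a Periodically Reset Cavity Trap

### A. The trapping cycle

The factor $1/\gamma$ in Eq. (10) arises because an atom in the wrong dressed state remains there for a radiative lifetime. A cavity can remove the excitation much sooner.

Choose ${\cal E}=i\dot\alpha-(\Delta_c-i\kappa)\alpha$, so that the empty cavity would have the real amplitude $\alpha(t)$, and write $a=\alpha+b$. Equation (1) keeps its form, with ${\cal D}[b]$ in place of ${\cal D}[a]$ and

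$$H/\hbar=\Delta_a\sigma^\dagger\sigma+\Delta_cb^\dagger b+g\Phi,\qquad \Phi=\alpha\tau_x+\Phi_b,\qquad \Phi_b=b^\dagger\sigma+\sigma^\dagger b. \tag{12}$$

Let $N=b^\dagger b+\sigma^\dagger\sigma$. The system starts in the state $|0\rangle$ with $N=0$.

Fix a duty cycle $0<\beta<1$, a ratio $\delta=\Delta_a/g_0>0$, and a number $\nu>0$. Fix also an envelope $0\le f(v)\le1$ on $[0,1]$ that vanishes with all its derivatives at both ends and obeys $|f^{(j)}|\le C_f^{\,j+1}(j!)^{1+\nu}$. Such Gevrey envelopes can equal one outside arbitrarily short end intervals. Each period $T$ has two strokes:

1. **Trapping**, for a time $\beta T$. The amplitude is $\alpha=f(t/\beta T)$ and the cavity is far detuned, $\Delta_c=K$.
2. **Reset**, for a time $(1-\beta)T$. The drive is off and the cavity is resonant with the atom, $\Delta_c=\Delta_a$.

Define

$$\tan\theta(v)=\frac{2gf(v)}{\Delta_a},\quad |\theta|<\frac\pi2,\qquad Y(v)=\beta\int_v^1f\sin\theta\,dv',$$

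$$\Lambda=\beta\int_0^1(1-\cos\theta)^2\,Y^2\,dv\le\frac13. \tag{13}$$

Our second result is the following. Let $g_0\ge3\gamma$ and $L=\ln(g_0/\gamma)$. There is a constant $A$ such that, if

$$A\left(\frac L\kappa+\frac{L^{1+\nu}}{g_0}\right)\le T\le\frac1\gamma \tag{14}$$

and the finite detuning $K$ is sufficiently large, then **at every position with $\kappa\le|g|\le g_0$,**

$$\bar\Phi=-Y(0)+O(\epsilon),\qquad \bar n=\beta\int_0^1f^2dv+O(\epsilon), \tag{15}$$

$$\boxed{\;\xi=\gamma T^2\,[\Lambda+O(\epsilon)],\qquad \epsilon=\gamma T+\frac1{\kappa T}.\;} \tag{16}$$

The constant $A$ and all implied constants depend only on $\beta,\delta,\nu$, and $f$.

Equation (16) has a simple interpretation. Spontaneous jumps to the upper dressed state occur at the rate $\gamma(1-\cos\theta)^2/2$. Each reverses the force only until the end of the pulse, and so changes $Q$ by $2TY$. The next three subsections derive Eqs. (15) and (16) without truncating the photon number.

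### B. Relaxation during the reset

Cavity decay acts directly only on photons, so we add a cross term to $N$, as is customary in the theory of hypocoercivity [17]. Let $Z=i(b^\dagger\sigma-\sigma^\dagger b)$. It commutes with $N$, and $\pm Z\le N$. During the reset,

$${\cal L}^\dagger N=-2\kappa b^\dagger b-2\gamma\sigma^\dagger\sigma,$$

$${\cal L}^\dagger Z=2g\,(b^\dagger b-\sigma^\dagger\sigma-2b^\dagger b\,\sigma^\dagger\sigma)-(\kappa+\gamma)Z.$$

Set $W=N+(\kappa/2g)Z$. For $|g|\ge\kappa$ we have $N/2\le W\le3N/2$. Discarding negative terms,

$${\cal L}^\dagger W\le-\kappa W+\gamma(N-W)\le-(\kappa-\gamma)W\le-\tfrac12\kappa W,$$

where $\gamma\le\kappa/2$ follows from Eq. (14). For every initial state, therefore,

$$\langle N^\mu\rangle_t\le3e^{-\kappa t/2}\langle N^\mu\rangle_0,\qquad \mu=1,2. \tag{17}$$

The case $\mu=2$ follows by applying the case $\mu=1$ in each eigenspace of $N$. Indeed, $N$ cannot increase during the reset, and coherences between different eigenspaces do not affect its distribution.

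### C. Fluctuations within one cycle

We include the emitted fields in the state. A cycle is then an isometry $V=V(T,0)$ from the system to the system together with the reservoir modes used in that cycle. Define

$$J=\int_0^TV(T,t)\,\Phi(t)\,V(t,0)\,dt=i\,\partial_gV.$$

For an initial state $\psi$, the contribution of the cycle to $Q$ has mean $\langle V\psi|J\psi\rangle$ and variance $\min_q\|(J-qV)\psi\|^2$. In this subsection $\psi=|0\rangle$.

**Decoupling of the cavity.** In the trapping stroke, remove $Kb^\dagger b$ by passing to the interaction picture. The damping is unchanged and $\Phi_b$ becomes $e^{iKt}b^\dagger\sigma+{\rm H.c.}$ Expand $V|0\rangle$ and $J|0\rangle$ for this stroke in powers of $\Phi_b$.

A term of order $j\ge1$ is a finite sum of time-ordered integrals of $K$-independent continuous vectors multiplied by $e^{iK(\pm t_1\cdots\pm t_j)}$. It vanishes as $K\to\infty$ by the Riemann-Lebesgue lemma, uniformly on the compact range of $g$.

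Since $\Phi_b^2=N$, the term of order $j$ in $V|0\rangle$ has norm at most $(g_0T)^j/\sqrt{j!}$. The bound for $J|0\rangle$ has an extra factor $T+j/g_0$. These bounds remain summable when weighted by any power of $N\le j+1$, so the limit can be taken term by term.

In this limit the mode $b$ stays empty, and Sec. II B applies with $t_f=\beta T$, $\mathbf h=\alpha\hat{\mathbf x}$, and $\boldsymbol\omega=(2g\alpha,0,\Delta_a)$. We take $K$ large enough that the corrections are smaller than the errors retained below.

**The integral in Eq. (6).** Let $\mathbf e=-(\sin\theta,0,\cos\theta)$ be the Bloch vector of the lower dressed state, and let $y=\int_t^{\beta T}\mathbf h\cdot\mathbf e\,dt'=-TY$. Define $\mathbf d\perp\mathbf e$ by

$$\boldsymbol\omega\times\mathbf d=\mathbf h-(\mathbf h\cdot\mathbf e)\mathbf e+y\dot{\mathbf e}.$$

Then $\mathbf d=O(1/g_0)$, $\dot{\mathbf d}=O(1/g_0T)$, and $\mathbf d(\beta T)=0$. At $\gamma=0$, the vector $y\mathbf e+\mathbf d$ satisfies the equation for $\mathbf u$ up to the residual $\dot{\mathbf d}$. The homogeneous evolution is a rotation, so $\mathbf u=y\mathbf e+O(1/g_0)$. The same argument with $\boldsymbol\omega\times\mathbf d=\dot{\mathbf e}$ gives $\mathbf s=\mathbf e+O(1/g_0T)$.

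Restoring $\gamma$ changes $\mathbf s$ by $O(\gamma T)$ and $\mathbf u$ by $O(\gamma T^2)$. Hence

$$|\mathbf u|^2+u_z^2+2u_zw=T^2\left[(1-\cos\theta)^2Y^2+O(\epsilon)\right]. \tag{18}$$

The integral term in Eq. (6) is thus $2\gamma T^3[\Lambda+O(\epsilon)]$. The mean is $\int\mathbf h\cdot\mathbf s\,dt=-T[Y(0)+O(\epsilon)]$.

**The boundary term in Eq. (6).** Since $\mathbf s(0)=-\hat{\mathbf z}$, this term is $|\mathbf u_\perp(0)|^2$, where $\perp$ denotes the part transverse to $\hat{\mathbf z}$. It carries no explicit factor of $\gamma$, so a sharper estimate is needed.

We use the Gevrey adiabatic theorem [18]. Consider a finite-dimensional Hamiltonian path of Gevrey order $1+\nu$, with a gapped nondegenerate ground state and with all derivatives vanishing at both ends. If the path is traversed in a time $\tau$, the amplitude for leaving the ground state is at most $C\exp(-C'\tau^{1/(1+\nu)})$. The positive constants depend only on the gap and the Gevrey bounds.

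Let ${\cal U}$ be the atomic propagator for the stroke at $\gamma=0$, and let $B(g)=\langle\uparrow|{\cal U}|\downarrow\rangle$ be its excitation amplitude. The gap is at least $\delta g_0$. For large $A$, Eq. (14) therefore gives

$$|B|\le(\gamma/g_0)^2\qquad\text{for all }|g|\le2g_0.$$

We also have $\|\partial_g^j{\cal U}\|\le T^j$. Taylor's formula with the step $\gamma/(g_0T)$ in $g$ then yields $|\partial_gB|\le\frac52\gamma T/g_0$. At $\gamma=0$ we have $\mathbf u(0)\cdot\boldsymbol\tau=i\,{\cal U}^\dagger\partial_g{\cal U}$, so

$$|\mathbf u_\perp(0)|=|\langle\uparrow|{\cal U}^\dagger\partial_g{\cal U}|\downarrow\rangle|\le|\partial_gB|+T|B|\le4\gamma T/g_0.$$

Damping adds $O(\gamma T^2)$. The boundary term is therefore $O(\gamma^2T^4)=\gamma T^3O(\epsilon)$.

**The reset stroke.** The atom ends the trapping stroke excited with probability $P\le|B|^2+O(\gamma T)=O(\gamma T)$. During the reset $\Phi^2=N$. By Eq. (17), the part of $J|0\rangle$ arising from this stroke has norm at most

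$$\int_0^\infty\sqrt{3P}\,e^{-\kappa t/4}dt=O(\sqrt{\gamma T}/\kappa).$$

This bounds its effect on both the mean and the standard deviation. The photon number during the reset is at most $P$. For one cycle starting in $|0\rangle$ we have thus obtained Eq. (15) and

$${\rm Var}\,Q=2\gamma T^3[\Lambda+O(\epsilon)]. \tag{19}$$

### D. Correlations between cycles

It remains to show that an incomplete reset does not alter these values. Write

$$\|\psi\|_\mu=\|(N+1)^{\mu/2}\psi\|,\qquad \Pi=1-|0\rangle\langle0|,\qquad G=1+2g_0T\le3g_0/\gamma.$$

Only the term $g\alpha\tau_x$ can increase $N$. Its commutators give ${\cal L}^\dagger N\le g_0$ and ${\cal L}^\dagger(N+1)^2\le3g_0(N+1)$, for any $K$. Any part of a cycle therefore increases $\|\psi\|_1$ and $\|\psi\|_2$ by at most a factor $G$. In addition, $\|\Phi\psi\|_{\mu-1}\le3\|\psi\|_\mu$ for $\mu=1,2$.

By Eq. (17), a reset interval of length $t$ multiplies $\|\Pi\psi\|_\mu$ by at most $4e^{-\kappa t/4}$. During that interval $\Phi$ commutes with $\Pi$. For $\mu=1,2$ it follows that

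$$\|V\psi\|_\mu\le G\|\psi\|_\mu,\qquad \|J\psi\|_{\mu-1}\le3G^2T\|\psi\|_\mu,$$

$$\|\Pi V\psi\|_\mu\le\eta\|\psi\|_\mu,\qquad \|\Pi J\psi\|_1\le\eta T\|\psi\|_2, \tag{20}$$

where $\eta=48G^2e^{-\kappa(1-\beta)T/4}$. For large $A$, Eq. (14) ensures $\eta\le(\gamma/g_0)^{10}$.

Let $\Psi_j$ be the state at the start of cycle $j$, and $Q_j$ the contribution of that cycle to $Q$. Equation (20) gives $\|\Pi\Psi_{j+1}\|_2\le\eta(1+\|\Pi\Psi_j\|_2)$, so $\|\Pi\Psi_j\|_2\le2\eta$ for all $j$. The mean and variance of $Q_j/T$, and the mean photon number, consequently differ from their first-cycle values by $O(G^4\eta)$.

For distinct cycles,

$${\rm Cov}(Q_j,Q_{j+1+l})={\rm Re}\,\big\langle V\Psi_j\big|X_l\big|(J-\langle Q_j\rangle V)\Psi_j\big\rangle, \tag{21}$$

where $X_0=V^\dagger J$ and $X_{l+1}=V^\dagger X_lV$. Constants in $X_l$ drop out of Eq. (21), so at each step we subtract $\langle0|X_l|0\rangle$. This at most doubles the norm

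$$|X|=\|(N+1)^{-1/2}X(N+1)^{-1/2}\|.$$

Whenever $\langle0|X|0\rangle=0$,

$$|\langle\phi|X|\psi\rangle|\le|X|\left(\|\Pi\phi\|_1\|\psi\|_1+\|\phi\|_1\|\Pi\psi\|_1\right). \tag{22}$$

Equations (20) and (22) give $|X_l|\le6G^2T(4\eta G)^l$ by induction. Applied once more, they bound Eq. (21) by $O(G^5\eta T^2)(4\eta G)^l$.

Since $4\eta G<1/2$, the sum over $l$ converges. All corrections to the variance per cycle total $O(G^5\eta T^2)=O(\gamma^2T^4)$, which lies within the error of Eq. (19). Dividing by $2T$ completes the derivation of Eqs. (15) and (16).

## V. Comparison of Potentials and Heating Rates

### A. The largest possible suppression

The mean force in Eq. (15) derives, to leading order, from the potential

$$U(g)=-\hbar\beta\int_0^1\left(\sqrt{\Delta_a^2/4+g^2f^2}-\Delta_a/2\right)dv.$$

Its depth is a fixed fraction of $\hbar g_0$. That fraction approaches one as $\beta\to1$, $f\to1$, and $\delta\to0$, while $\bar n<1$. For comparison, the 2.5 mK well analyzed in Ref. [6] has a depth of about $\hbar g_0/2$.

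Now let $g_0/\gamma\to\infty$ with $\kappa=g_0/L^\nu$ and $T=2AL^{1+\nu}/g_0$. The system is strongly coupled, $g_0\gg\kappa\gg\gamma$, and $\epsilon\to0$. The region $|g|\ge\kappa$ covers all but a vanishing fraction of the standing wave. Throughout this region,

$$D\le C\,\hbar^2k^2\gamma\,L^{2+2\nu}. \tag{23}$$

Fix a position between a node and an antinode, and take $\beta\le1/2$ so that $\bar\Phi^2<\bar n/2$. Let $S$ be the least classical diffusion at the same $\bar\Phi$ and $\bar n$, divided by the diffusion in the cavity. By Eqs. (10) and (11), the numerator is of order $\hbar^2k^2g_0^2/\gamma$. Equations (23) and (3) then give

$$\boxed{\;C_1\,\frac{(g_0/\gamma)^2}{\ln^{2+2\nu}(g_0/\gamma)}\ \le\ S\ \le\ C_2\,(g_0/\gamma)^2,\;} \tag{24}$$

with positive constants independent of $g_0/\gamma$. The upper bound rests only on recoil. It applies to every scheme with this mean force and photon number, including schemes that use nonclassical light or feedback. For larger $\beta$ the cavity can reach $\bar\Phi^2>\bar n/2$, a force that no classical field of equal intensity produces at all.

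The advantage does not depend on matching the shape of the well. Suppose a classical potential with $\bar n\le1$ rises by $U_0$ over a distance $\ell$ along the axis. Equations (2) and (10) give $D\ge F^6/[16\gamma(\hbar kg_0)^4]$. By convexity, the average of $D$ over that interval is at least

$$\frac{(U_0/\ell)^6}{16\gamma(\hbar kg_0)^4}.$$

For $U_0\sim\hbar g_0$ and $\ell\sim1/k$, this is again of order $\hbar^2k^2g_0^2/\gamma$.

### B. A rectangular cycle near the antinode

The constant $A$ supplied by the adiabatic theorem is large, so Eq. (24) is an asymptotic statement. To obtain definite numbers we consider a short cycle designed for $g=g_0$. The value of $\xi$ there controls the heating of small axial oscillations. We work to first order in $\gamma/g_0$, in the limit of large $K$.

Set $g_0=\kappa=1$ and $\Delta_a=0$. Apply $\alpha=-i$ for a time $t_p=\pi/4$, then $\alpha=1$ for $t_h=2\pi$, then $\alpha=i$ for $t_p$. The Bloch vector turns from $-\hat{\mathbf z}$ to $-\hat{\mathbf x}$, is held there, and turns back.

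Let $t'$ be the time remaining in a pulse. At $\gamma=0$, Eq. (4) gives for the three pulses, respectively,

$$\mathbf u=-t_h\mathbf s+(t'-t_p)\hat{\mathbf y},\qquad
\mathbf u=t'\hat{\mathbf x}+t_p(\hat{\mathbf z}\sin2t'-\hat{\mathbf y}\cos2t'),\qquad
\mathbf u=-t'\hat{\mathbf y}.$$

In particular $\mathbf u_\perp(0)=0$, so the boundary term in Eq. (6) is of second order in $\gamma$. The integral equals

$$\tfrac13t_h^3+\left(\tfrac{3\pi}8-1\right)t_h^2+\tfrac32t_p^2t_h+t_pt_h+\tfrac23t_p^3=100.8.$$

The final excitation probability is $P=\frac\gamma2\int(1+s_z)^2dt=3.32\gamma$.

During the reset, the excited-state amplitude obeys $\ddot\chi+\dot\chi+\chi=0$ with $\dot\chi(0)=0$. It vanishes at $t_R=4\pi/(3\sqrt3)$, where we end the cycle. A leftover photon amplitude decays by $e^{-5\pi/2}\approx4\times10^{-4}$ before the next reset. Apart from terms carrying this factor, correlations between cycles vanish at first order.

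On resonance, $\langle\Phi_b\rangle$ remains zero for any initial atomic state with the cavity empty. The two strokes are therefore uncorrelated, and the reset adds at most $Pt_R^2=19.4\gamma$ to the variance. Restoring units, $T=10.27/g_0$ and

$$\bar\Phi=-0.612,\qquad \bar n=0.765,\qquad \xi\le11\,\gamma/g_0^2. \tag{25}$$

For this force and intensity, Eq. (10) requires $\xi\ge0.031/\gamma$ of any classical field. To leading order, the cavity is thus quieter than all of them by at least $(g_0/19\gamma)^2$.

At $g_0/\gamma=300$ the factor is about 200, after allowing for the 1% reduction of the force by damping. The apparatus of Ref. [2] had $g_0/\gamma\approx42$ and a smaller $\kappa/g_0$, and we make no quantitative claim for it.

## VI. Conclusions

The tenfold suppression found in Ref. [6] is not a limit of the single-photon trap. For a well of depth $\sim\hbar g_0$ and at most one photon, every classical field gives diffusion of order at least $\hbar^2k^2g_0^2/\gamma$. A modulated cavity gives $\hbar^2k^2\gamma$ up to a logarithmic factor, and spontaneous recoil prevents any lower order.

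These results also bear on the disagreement between Refs. [6] and [7]. A violation of Eq. (10) excludes every prescribed classical field acting on a two-level atom with its free-space linewidth, and so shows that the field responds to the atom's fluctuations. It does not exclude models that build this response into a modified decay rate. Nor does it require the higher Jaynes-Cummings doublets, since our reset acts essentially through the first.

Several questions remain. We have taken the quasiclassical model as given and have not calculated the friction coefficient, so we do not predict trap lifetimes. The derivation excludes the narrow regions $|g|<\kappa$ and gives no explicit value for $K$. Requiring the residual cavity emission rate $g_0^2\kappa/K^2$ to be below $\gamma$ suggests $K\gg g_0\sqrt{\kappa/\gamma}$, but this is only an estimate. We also do not know whether the logarithm can be removed across the whole well, or what the optimum is for time-independent parameters.
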